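# Exact avalanche distributions and optimal control in highly connected networks of inhibitory and excitatory neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of avalanching neural networks show that the inhibitory fraction sets the cut-offs of the avalanche distributions, and that disabling excitatory neurons suppresses extreme avalanches. We solve the network studied by Carroll, Warren and Täuber in the limit of many synapses per neuron, with weak reset noise and an adjustable synaptic gain. We prove that the net gain $\kappa$ separates a phase with system-wide avalanches from a phase in which avalanches converge to an explicit branching process. Its branching ratio is $m=1-(1-\kappa)q$, where $q$ is the probability that a certain random walk never becomes positive. This gives the critical inhibitory fraction $p_c$, a size cut-off that diverges as $(p-p_c)^{-2}$ with known amplitude, and exact thresholds for random and targeted disabling. No choice of neurons prevents system-wide avalanches more cheaply than the most highly connected excitatory ones.

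## I. INTRODUCTION

Cortical activity comes in bursts, called avalanches, whose sizes and durations follow power laws over a finite range [1]. The extent of that range depends on the balance between excitation and inhibition.

Carroll, Warren and Täuber [2] examined this dependence by simulating a slowly driven integrate-and-fire network. The cut-offs disappeared from their data at an inhibitory fraction of 0.04. They returned when a random 30%, or the best connected 1%, of the excitatory neurons were disabled.

In this paper we derive the avalanche distributions of this network at large connectivity, for any inhibitory fraction below one half at which the net gain is positive and less than one. We then determine the smallest intervention that prevents system-wide avalanches when the net gain exceeds one.

### A. Neurons

A neuron adds up its inputs and fires on reaching a threshold. An inhibitory spike has two effects on avalanches. It triggers no further spikes, and it leaves its targets with a deficit that later input must repay. The second effect links successive avalanches and is the main obstacle to an exact solution. The influence of finite synaptic jumps near threshold has been studied for single neurons with prescribed input [3]. Here the network generates that input itself.

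### B. Avalanches

Lombardi, Herrmann and de Arcangelis [4] found numerically that the size cut-off on scale-free networks varies as $p^{-2.2}$ with the inhibitory fraction $p$. Nandi et al. [5] obtained an exponent of $2.4\pm0.1$ in a related model. Both works describe inhibitory neurons as sinks of activity.

Exact distributions are known for the Eurich–Herrmann–Ernst model [6]. Schünemann, Ernst and Kesseböhmer [7] extended them to arbitrary topologies, but only for non-negative weights. Networks with inhibition have been analyzed in mean-field theory, both for discrete integrate-and-fire units [8] and for excitable nodes [9]. We know of no earlier proof of an avalanche law for a slowly driven integrate-and-fire network with inhibitory neurons.

Our proof measures time by the number of spikes, as is done in studies of synchronous blow-up [10]. Its key inequality adapts the ladder-time solution of an optimal stopping problem due to Darling, Liggett and Taylor [11].

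## II. NEURAL NETWORK MODEL

### A. Neuron dynamics

There are $N$ neurons. Neuron $i$ has a *type* $(\sigma_i,c_i)$. The sign $\sigma_i$ is $+1$ if it is excitatory and $-1$ if it is inhibitory. The relative out-degree $c_i>0$ takes finitely many values, and its network average tends to one.

Each synapse $i\to j$, with $i\ne j$, is present independently with probability $Kc_i/N$. The graph is drawn once. We let $N\to\infty$ with

$$N^{\gamma}\le K\le N^{1-\gamma}$$

for some fixed $\gamma>0$.

The initial strengths $J_{ij}$ are independent and identically distributed in a compact subinterval of $(J_{\min},J_{\max})$, where $J_{\min}>0$. We write $w_{ij}=J_{ij}/\mathbb EJ$, and $w$ for a variable with this law. The couplings are

$$g_{ij}=\lambda\,\frac{k_{\mathrm{out},i}}{k_{\mathrm{in},j}}\,\frac{J_{ij}}{\sum_l J_{il}}.\tag{1}$$

Reference [2] has gain $\lambda=1$.

The threshold is 1. A neuron with potential $n_i\ge1$ fires a signal $s_i=n_i$, is reset, and ignores the input of that time step. Every other neuron is updated by

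$$n_j\to n_j+\sum_{i\ \mathrm{firing}}\sigma_ig_{ij}s_i.\tag{2}$$

Between avalanches all potentials rise at a common rate until one reaches threshold. This is the limit of small random kicks. The resulting spike is the *seed* of the next avalanche.

Each reset sets the potential to $1-R$, with an independent copy of a variable $R\ge r_0>0$ of mean one. We assume that its hazard rate $a(x)=-\frac{d}{dx}\ln\mathbb P(R>x)$ is bounded and uniformly continuous. The law of $R$ may be concentrated arbitrarily tightly around 1, and the limiting distributions do not depend on it.

The initial distances to threshold are independent with density $\mathbb P(R>x)$. This is the uniform law on $(0,1)$, blurred by the reset noise.

### B. Hebbian learning and pruning

After each avalanche,

$$J_{ij}\to J_{ij}+\delta n_{ij}-\overline{\delta n},\tag{3}$$

where $\delta n_{ij}$ is the total signal sent through the synapse and $\overline{\delta n}$ is its average over all synapses. Strengths are capped at $J_{\max}$ and pruned below $J_{\min}$.

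## III. DISTRIBUTIONS OF AVALANCHE PARAMETERS

The *record* of an avalanche lists how many neurons of each type fire at each time step. It determines the size $s$ (the number of spikes) and the duration $D$ (the number of steps). For avalanches of bounded size it also determines the strength, since the sum of all signals is $S=\lambda\sum_{\rm spikes}c_i+o(1)$.

Some neurons may be disabled, so that they never fire. They are chosen without reference to the potentials. We assume that the active neurons form a positive limiting fraction of the network and have limiting type frequencies $\pi$. Define

$$\nu_\pm=\lim\frac1N\sum_{i\ \mathrm{active},\ \sigma_i=\pm1}c_i,\qquad \kappa=\lambda(\nu_+-\nu_-),\qquad\varepsilon=1-\kappa.\tag{4}$$

We call $\kappa$ the *net gain*.

For $\kappa<1$, consider a random walk with independent steps

$$\xi=\pm\lambda w-\frac{\varepsilon\,\mathcal E}{\nu_++\nu_-}.$$

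Here $\mathcal E$ is a standard exponential variable, the plus sign has probability $\nu_-/(\nu_++\nu_-)$, and the sign, $w$ and $\mathcal E$ are independent. The mean step is $-1/(\nu_++\nu_-)$. By the Sparre Andersen–Spitzer formula [12], the probability that the walk never becomes positive is

$$q=\exp\Big[-\sum_{k\ge1}\frac1k\,\mathbb P(\xi_1+\dots+\xi_k>0)\Big].\tag{5}$$

Chernoff's bound makes this series converge geometrically, locally uniformly in the parameters. Hence $q$ is positive and has a positive limit $q_c$ as $\varepsilon\downarrow0$.

## IV. RESULTS

**Theorem.** Fix $T>0$ and observe the first $TN$ spikes.

**(a)** Let $\kappa>1$. For every sequence $\alpha_N\to0$, with probability tending to one, an avalanche with more than $\alpha_NN$ spikes begins. This holds even if the disabled neurons are chosen with full knowledge of the synapses and their initial strengths.

**(b)** Let $0<\kappa<1$, with the disabled neurons chosen by type. Put

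$$m=1-(1-\kappa)\,q.\tag{6}$$

There is a constant $L_0$ such that, with probability tending to one, no avalanche has more than $L_0N/K$ spikes and the number of avalanches is $(1-m)TN+o(N)$. The fraction of avalanches with any given record converges in probability to the probability of that record in the following branching process:

- all types, including that of the seed, are independent with law $\pi$;
- an inhibitory neuron has no offspring;
- an excitatory neuron has a Poisson number of offspring with mean $mc/\langle c\,\mathbf 1_{\sigma=1}\rangle_\pi$.

The proof is in the Appendix. For $T$ below a positive constant, the theorem also holds with exact reset to zero and uniform initial potentials.

The proof shows that the deficit of a neuron, in units of $1/K$, converges in law to the all-time maximum $d_*\ge0$ of the walk. It also gives

$$m=\nu_+\,\mathbb E(\lambda w-d_*)_+.\tag{7}$$

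Whenever $\nu_->0$, Eqs. (6) and (7) imply $\kappa<m<\lambda\nu_+$. The branching ratio therefore equals neither the net gain nor the value $\lambda\nu_+$ obtained by treating inhibitory neurons as sinks.

There is a closed form for exponential weights, which are a limit of admissible laws. The ladder heights of the walk are then exponential with mean $\lambda$, so $\mathbb P(d_*>x)=(1-q)e^{-qx/\lambda}$. Equating (6) and (7) gives

$$\varepsilon q^2+\lambda(\nu_++\nu_-)q=1.$$

From now on a fraction $p<1/2$ of the neurons is inhibitory, independently of $c$. For exponential weights, $\lambda=1$ and no disabling, we obtain

$$m=\tfrac12\big(3-\sqrt{1+8p}\,\big).\tag{8}$$

### A. Avalanche duration distribution

Without disabling, $\kappa=\lambda(1-2p)$ for every weight law. For $\lambda\ge1$ the transition therefore lies at

$$p_c=\tfrac12\,(1-1/\lambda).\tag{9}$$

Above $p_c$, Kolmogorov's theorem on subcritical branching processes [13] gives $\mathbb P(D>t)\sim\mathrm{const}\cdot m^t$. As $p\downarrow p_c$, the duration cut-off is

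$$D_c=\frac1{|\ln m|}\simeq\frac1{2\lambda q_c\,(p-p_c)}.\tag{10}$$

In this limit the law tends to that of a critical branching process, for which $\mathbb P(D>t)\sim2/(\chi t)$. The offspring variance at criticality is

$$\chi=\frac{\langle c^2\mathbf 1_{\sigma=1}\rangle_\pi}{\langle c\,\mathbf 1_{\sigma=1}\rangle_\pi^2}.$$

### B. Avalanche size and strength distributions

Let $G(z)$ be the offspring generating function. Otter's theorem [13] gives, for large $s$,

$$P(s)\sim\mathrm{const}\cdot s^{-3/2}e^{-s/s_c},\qquad\frac1{s_c}=\max_{z>0}\ln\frac z{G(z)}.\tag{11}$$

Expanding $\ln G(e^y)$ to second order in $y$ gives $s_c\simeq2\chi/(1-m)^2$ as $m\to1$. Hence

$$s_c\simeq\frac{\chi}{2\lambda^2q_c^2\,(p-p_c)^2}.\tag{12}$$

The strength lies between $\lambda s\min c$ and $\lambda s\max c$, so its cut-off has the same order.

For $\lambda=1$ we have $p_c=0$ and $q_c=1$. Every positive inhibitory fraction then produces a finite cut-off, and

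$$s_c\simeq\frac{\langle c^2\rangle}{2p^2}\qquad(p\to0).\tag{13}$$

The cut-off exponent, fitted as 2.2 in Ref. [4], is exactly 2 at large connectivity. Treating inhibitory neurons as sinks would overestimate the amplitude by a factor of four.

If the relative degrees follow those of Ref. [2], with $P(k)\propto k^{-2}$ on $2\le k\le100$, then $\langle c^2\rangle\approx3.6$ and $s_c\simeq1.8/p^2$.

### C. Control of avalanche distributions

Let $p<p_c$. Suppose we disable excitatory neurons that own a share $\phi$ of the excitatory synapses. Then $\kappa=\lambda[(1-p)(1-\phi)-p]$, which equals one at

$$\phi_c=\frac{1-2p-1/\lambda}{1-p}.\tag{14}$$

System-wide avalanches occur for $\phi<\phi_c$. For $\phi>\phi_c$, as long as $\kappa>0$, the sizes obey Eq. (11) with $1-m=\lambda(1-p)(\phi-\phi_c)q$. Control thus moves the cut-off and leaves the exponent $3/2$ intact.

#### 1. Control through disabling random excitatory neurons

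A random fraction $f$ of the excitatory neurons owns a share $\phi=f$. The threshold is $f=\phi_c$.

#### 2. Control through disabling highly connected neurons

Let $\Phi(f)$ be the share owned by the fraction $f$ of excitatory neurons with the largest $c$. The threshold is

$$f_c=\Phi^{-1}(\phi_c).\tag{15}$$

No fixed set of neurons does better. A set of at most $f(1-p)N$ neurons with $f<f_c$ removes a share of at most $\Phi(f)<\phi_c$ of the excitatory synapses. Any inhibitory neurons in the set only raise $\kappa$. Part (a) therefore applies along every subsequence on which the type frequencies converge, even if the set was selected using the entire weighted graph.

For the degree law of Ref. [2], $\Phi(0.01)\approx0.12$. Disabling the top 1% lowers the net gain as much as disabling a random 12%. This quantifies, for avalanches, the familiar sensitivity of scale-free networks to targeted removal [14].

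## V. DISCUSSION

At large connectivity, the effects of inhibition and of disabling on the avalanche distributions are given exactly by Eqs. (5) and (6). The result covers fixed random graphs, repeated firing of each neuron and potential-dependent signals. It includes the regime $\kappa<1<\lambda\nu_+$, in which the excitatory neurons alone would be supercritical.

The theorem has limits. The simulations of Ref. [2] have mean degree about 6.6, and we make no quantitative claim at that degree. Over $O(N)$ spikes, learning changes each strength by only $O(1/K)$ and prunes nothing. We do not treat longer training, the cases $\kappa=1$ and $\kappa\le0$, or the power spectrum.

Within these limits, the normalization of Ref. [2] has no transition at positive $p$. This suggests that the loss of the cut-off observed there at $p=0.04$ comes from small degrees, finite size, long training or the synchronized initial state.

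## APPENDIX: PROOF OF THE THEOREM

The letter $C$ denotes constants independent of $N$. All estimates hold with probability tending to one, and error terms are uniform over the times considered. Since $T$ is arbitrary, we may enlarge it when we need to look slightly beyond the last spike.

### 1. The graph

Let $W_{ij}$ be the initial value of $w_{ij}$ if $i\to j$, and zero otherwise. We use two facts.

**(G1)** Uniformly in $i$ and $j$, we have $k_{\mathrm{out},i}\sim Kc_i$, $k_{\mathrm{in},j}\sim K$ and $\sum_lJ_{il}\sim k_{\mathrm{out},i}\,\mathbb EJ$. Any two neurons have $o(K)$ common targets.

**(G2)** For each fixed bounded $F$, the matrix $F(w_{ij})\mathbf 1_{i\to j}$ differs from the rank-one matrix $(Kc_i/N)\,\mathbb EF(w)$ by $O(\sqrt K)$ in operator norm.

The first follows from Chernoff's bound. The second follows from Ref. [15]: a matrix with independent, centered, bounded entries whose row and column variance sums are $O(K)$ has norm $O(\sqrt K+\sqrt{\ln N})$ with probability tending to one.

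By (G1), $g_{ij}=\lambda W_{ij}(1+o(1))/K$ as long as the strengths have changed by $o(1)$.

Disabled neurons matter only through this normalization, so we now delete them. Henceforth $N$ counts active neurons, and each $c_i$ is multiplied by the active fraction. The connection probability is still $Kc_i/N$, and $\nu_\pm=\langle c\,\mathbf 1_{\sigma=\pm1}\rangle_\pi$. Property (G2) passes to every submatrix. Put $\Omega=N/K$.

### 2. Bounds on inputs

An *inspection* is the end of a time step or an instant of drive. Spikes are *fired* at inspections and *delivered* during the next step.

The *age* $A_j$ is the largest net input that neuron $j$ has accumulated since its last reset, taken over inspections. The neuron fires when $A_j$ reaches its current reset distance $R_j$. We realize the initial state by giving each neuron an initial age with density $\mathbb P(R>x)$ and conditioning $R_j$ to exceed it.

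The *history* consists of the graph, the initial ages, and all past spikes with their signals. Given the history, the current $R_j$ are independent, each conditioned to exceed $A_j$. When $A_j$ grows by a small amount $\delta$, the neuron therefore fires with probability $(a(A_j)+o(1))\delta$. The sum of these conditional probabilities is the *compensator* of a spike count.

Let $H$ be the accumulated drive and $\theta N$ the number of delivered spikes. Fix $\alpha=\alpha_N\to0$. Stop the network when $\theta$ reaches $T$, when $H$ reaches $T+1$, or when an avalanche has fired more than $\alpha N$ spikes.

**Lemma 1.** Before the stop, the following hold.

1. Consider a period that starts at time zero or just after a seed, with drive $\Delta H$ and $\theta'N$ fired spikes. The total absolute synaptic input to any neuron is at most $C(\Delta H+\theta'+K^{-1/2})$.
2. Each neuron fires at most $C$ times, and each spike of $i$ sends $\lambda\sigma_iW_{ij}(1+o(1))/K$ to $j$.

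*Proof.* Stop also if a signal exceeds 2 or a strength moves by more than a small constant. Until then each input is at most $C/K$.

Let $P_{ij}=\mathbf 1_{i\to j}/K$, and let $z_i$ count the spikes of $i$ in the period. Fix $j$ and put $y_r=\sum_iz_i(P^r)_{ij}$. The row and column sums of $P$ are bounded, so the entries of $P^r$ are at most $C/K$ for each fixed $r$.

For a spike count with weights in $[0,1]$, the quantity $\exp(\text{count}-2\cdot\text{compensator})$ is a supermartingale. Hence $y_r$ never exceeds twice its compensator plus $CK^{-1/2}$, except with probability $e^{-\sqrt K}$. This allows a union bound over $j$ and over starting times. The compensator of $z_i$ is at most $C(\Delta H+\sum_lz_lP_{li}+1/K)$. Therefore

$$y_r\le C(\Delta H+y_{r+1}+K^{-1/2}).$$

By (G2), $P=\Pi+E$ with $\Pi_{ij}=c_i/N$ and $\|E\|\le CK^{-1/2}$. In the identity

$$P^r=E^r+\sum_{k=0}^{r-1}P^k\,\Pi\,E^{r-1-k},$$

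every term of the sum has entries $O(1/N)$. So does $E^r$ once $r\ge2/\gamma$. For such $r$ we have $y_r\le C\theta'$. Iterating down to $r=1$ proves the first claim.

In particular, one avalanche delivers $o(1)$ to each neuron, so all signals are $1+o(1)$. The whole run delivers $O(1)$, so each neuron fires at most $C/r_0$ times. Equation (3) then changes each strength by $O(1/K)$. The additional stop never occurs, and the second claim follows. ∎

Consider any set of $\ell\Omega$ delivered spikes, of which $v_i\le C$ come from neuron $i$. By (G2),

$$\frac1N\sum_j\Big(\sum_iv_iW_{ij}-\frac1\Omega\sum_iv_ic_i\Big)^2\le C\ell.\tag{A1}$$

The initial age and successive resets of neuron $j$ define a stationary renewal process of unit rate, independent of the graph. Let $b_j(x)$ be the hazard $a$ evaluated at the age of this process at position $x$. Then $\mathbb Eb_j(x)=\int a(y)\,\mathbb P(R>y)\,dy=1$.

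**Lemma 2.** Before the stop, $H\le(1-\kappa)\theta+o(1)$. At each inspection there is a bounded $x\in N^{-1}\mathbb Z$ such that, for each type $\tau$,

$$\sum_j|a(A_j)-b_j(x)|=o(N),\qquad\sum_{j\in\tau}b_j(x)=N\pi_\tau+o(N).$$

*Proof.* Let $\bar x=H+(\lambda/N)\sum_{\rm delivered}\sigma_ic_i$, and let $x^*$ be its running maximum. Apply (A1) separately to excitatory and inhibitory spikes on a fine grid of values of $\theta$, and use monotonicity between grid points. For all but $o(N)$ neurons, the cumulative input stays within $o(1)$ of $\bar x$.

By Lemma 1, overshoots and refractory losses total $o(1)$ per neuron. These neurons therefore have the spike counts of their renewal processes at $x^*$, and the same ages up to $o(1)$, unless a renewal point lies within $o(1)$ of $x^*$.

Hoeffding's inequality gives the law of large numbers for the renewal counts, for the $b_j(x)$ and for the number of nearby renewal points, simultaneously for all bounded $x\in N^{-1}\mathbb Z$. This proves the displayed estimates. It also shows that type $\tau$ has fired $N\pi_\tau x^*+o(N)$ spikes.

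At most $\alpha N$ spikes await delivery. Hence $\theta=x^*+o(1)$ and $\bar x=H+\kappa\theta+o(1)$. Finally, use $\bar x\le x^*$. ∎

If $\kappa>1$, Lemma 2 forces $\theta$ and $H$ to be $o(1)$. The stop must then be caused by a large avalanche. **This proves part (a).**

For the statement about exact reset, note that both initial laws have density one within $r_0$ of threshold. Couple the initial potentials in that range. The two networks then evolve identically until some neuron has received input $r_0$. By Lemmas 1 and 2, this does not happen before the stop if $T$ is small enough.

From now on $0<\kappa<1$ and $\alpha=K^{-1/2}$. By Lemma 2, the stop on $H$ never occurs.

### 3. Deficits and spike counts

We now measure input in units of $1/K$, and time $u$ in units of $\Omega$ delivered spikes. Within each step, list the spikes so that each type is spread evenly.

Let $X_j$ be the cumulative input received by neuron $j$, and $M_j$ its running maximum over inspections. Its *deficit* is $d_j=M_j-X_j$. Between resets the age grows by $\Delta M_j/K$. A neuron fires only when its deficit is zero.

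A *window* is a period between two inspections with bounded length and bounded drive. Its *script* lists the delivered spikes, their division into steps, and the drive between them, for the window and the preceding $L$ time units.

The *model neuron* receives this script through a fresh, independent column of $W$. We drop the index $j$ for its variables. By Lemma 1, no neuron fires twice in a period of bounded length and drive. In such a period the model neuron receives each spike independently, with probability $c_i/\Omega$. Below, $L\to\infty$ after $N\to\infty$.

**Lemma 3.** There is a constant $L_0$ such that the following hold up to $\theta=T$.

1. No avalanche has more than $L_0\Omega$ spikes.
2. The drive in one unit of time is at most $C$.
3. Among any $O(\Omega)$ consecutive spikes, the number of type $\tau$ is $\pi_\tau$ times the total, up to $o(\Omega)$.
4. The number of type-$\tau$ spikes fired in a window is $\Omega\pi_\tau\mathbb E\Delta M+o(\Omega)$. The same holds for seeds, with $\Delta M$ replaced by the part gained during drive.
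5. At each inspection, $N^{-1}\sum_{j\in\tau}a(A_j)F(d_j)=\pi_\tau\mathbb EF(d)+o(1)$ for every fixed bounded Lipschitz $F$.

*Proof.* We use induction over time steps. The hypothesis is that each avalanche has so far delivered at most $L_0\Omega$ spikes, and that every $\Omega$ consecutive delivered spikes satisfy $\lambda\sum\sigma_ic_i\ge\kappa\Omega/2$.

*Memory.* Fix an inspection at time $u$ and a scale $\Lambda=2^kL$. Apply (A1), separately to each sign, to the periods $[u-\ell,u]$. Let $\ell$ run over a grid of mesh $\eta\Lambda$ in $[\Lambda,2\Lambda]$, where $\eta$ is a small constant.

By Chebyshev's inequality, all but a fraction $C/\Lambda$ of the neurons have these inputs within $\eta\Lambda$ of their means. By monotonicity and the hypothesis, such a neuron was sent net synaptic input at least

$$\kappa\Lambda/2-C\eta\Lambda-C>0$$

during $[u-\ell,u]$, for every $\ell\in[\Lambda,2\Lambda]$. Now sum the exceptional fractions over $k$.

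A deficit is zero at the end of a refractory step, and no input is lost between then and the next spike. Only $o(N)$ neurons fired during the last $L$ units. Thus, for all but a fraction $C/L+o(1)$ of the neurons, $d_j$ is determined by the last $L$ units alone.

*Sampling.* In a window, the compensator of a spike count is $O(\Omega)$. By Freedman's martingale inequality [16], the count differs from it by more than $\eta\Omega$ with probability at most $2e^{-\Omega/C}$, for each fixed $\eta>0$. This allows a union bound over the starting inspections, where the start of a drive period stands in for all its instants.

Each age moves by $o(1)$ in the window, apart from resets. The compensator for type $\tau$ is therefore

$$\frac1K\sum_{j\in\tau}a(A_j)\,\Delta M_j+o(\Omega).\tag{A2}$$

The increment $\Delta M_j$ is at most the drive plus the excitatory input, which has bounded mean square by (A1). By the Cauchy–Schwarz inequality, a fraction $\delta$ of the neurons contributes only $O(\sqrt\delta\,\Omega)$.

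We may thus discard neurons that fire in the window, neurons with memory longer than $L$, and neurons receiving more than a large constant number of inputs. By Lemma 2 we may also replace $a(A_j)$ by $b_j(x)$. For the remaining neurons, $\Delta M_j$ is, up to $o(1)$, a bounded function of the script and column $j$ of $W$.

Given the types and the renewal processes, these columns are independent and identically distributed. The missing diagonal entries affect only the $o(N)$ neurons named in the script. For a fixed script and fixed $x$, Hoeffding's inequality shows that the sum is within $\eta\Omega$ of its mean, except with probability $2e^{-N/C}$.

Round each drive to a multiple of $1/N$. There are then only $\exp[O(\Omega\ln N)]=e^{o(N)}$ choices of script and $x$. The estimate holds for all of them at once, and so for the one produced by the dynamics. This proves claim 4. The same argument applies to the gain during drive and to $F(d_j)$, which gives the statement about seeds and claim 5.

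*Closing the induction.* Take a window that begins and ends during drive and contains at most $\Omega$ deliveries. By the memory estimate and Markov's inequality, there is a constant $C_1$ with the following property. The neurons whose initial deficit plus inhibitory input is at most $C_1$ carry at least half of $\sum_ja(A_j)=N+o(N)$.

If the drive in the window reached $C_1+4$, then (A2) would give at least $(2-o(1))\Omega$ fired spikes. This is impossible, because all fired spikes have been delivered whenever the drive runs. Claim 2 follows.

Claim 3 follows from claims 2 and 4, since $\mathbb E\Delta M$ does not depend on $\tau$ and each step lists its types evenly. It renews the second part of the hypothesis.

The current avalanche has delivered at most $L_0\Omega$ spikes, with no drive. By claim 3, the model neuron's input has mean slope $\kappa$, up to $o(1)$, and variance at most $CL_0$. Doob's inequality gives

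$$\mathbb E\Delta M\le\kappa L_0+C\sqrt{L_0}+o(1).$$

For large $L_0$ this is less than $L_0-1$. By claim 4, the avalanche has fewer than $L_0\Omega$ spikes, including those just fired. This proves claim 1 and completes the induction. ∎

### 4. Convergence of the deficits

Let $Y$ be a compound Poisson process on $\mathbb R$, with jumps $+\lambda w$ at rate $\nu_+$ and $-\lambda w$ at rate $\nu_-$. For fixed $u$, define the reversed process

$$Z_s=Y((u-s)-)-Y(u)-\varepsilon s,\qquad s\ge0.$$

At its jump times, $Z$ is the random walk of Sec. III. Hence $d_*=\sup_sZ_s$ has finite mean $\bar d$, and $\mathbb P(d_*=0)=q$.

**Lemma 4.** Let $u_N\to\infty$ be inspection times with $u_N\le KT$. Viewed from $u_N$, the input of the model neuron converges to $\varepsilon u+Y(u)$, the inspections become dense, and the deficit converges in law to $d_*$.

*Proof.* Move the origin to $u_N$. By Lemma 3, the synaptic input converges to $Y$. Along a subsequence, the drive converges to a right-continuous nondecreasing function $h$. The set of inspection times converges to a closed set $\mathcal I$ with gaps at most $L_0$, and $h$ increases only on $\mathcal I$.

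Almost surely, $Y$ does not jump at a discontinuity of $h$ or at an endpoint of a gap. The running maximum therefore converges to

$$M(u)=\sup\{X(s):s\in\mathcal I,\ s\le u\},\qquad X=h+Y.$$

Since $\kappa>0$ and the gaps are bounded, $d=M-X$ has bounded absolute mean.

By Lemma 3, the number of spikes awaiting delivery, divided by $\Omega$, converges at continuity points to

$$Q(u)=\mathbb EM(u)-u+\mathrm{const}\in[0,L_0].$$

Following the seed of the avalanche in progress through the limit gives one more property:

(∗) For each continuity point $u$ of $h$, there is $u'\le u$ in $\mathcal I$ with $h(u')=h(u)$ and $Q(u')=0$.

Put $\psi=Q-\mathbb Ed$ and $U=d+\psi$. Then $\psi$ is bounded, $\mathbb EU=Q\ge0$, and

$$\psi(u)=h(u)-\varepsilon u+\mathrm{const}.$$

Because $M$ is nondecreasing,

$$U(u)\ge Z_s+U((u-s)-).\tag{A3}$$

Take $u\in\mathcal I$ with $Q(u)=0$, and let $\zeta=\inf\{s:Z_s>0\}$. On $\{\zeta<\infty\}$, use (A3) at $s=\zeta$. The last term depends only on earlier increments of $Y$. By the strong Markov property of $Z$, its conditional mean is $Q((u-\zeta)-)\ge0$.

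On $\{\zeta=\infty\}$, which has probability $q$, use $U(u)\ge\psi(u)$. This holds because $u\in\mathcal I$. Together the two bounds give

$$0=\mathbb EU(u)\ge\mathbb E[Z_\zeta;\zeta<\infty]+q\,\psi(u).$$

Restarting $Z$ at $\zeta$ gives $\bar d=\mathbb E[Z_\zeta;\zeta<\infty]+(1-q)\bar d$. Hence $\psi(u)\le-\bar d$. By (∗) and right-continuity, this inequality extends to all $u$.

Conversely, for each fixed $u$, almost surely

$$U(u)=\sup_{s\ge0,\ u-s\in\mathcal I}\big[Y(u-s)-Y(u)-\varepsilon s+\psi(u-s)\big]\le d_*-\bar d.\tag{A4}$$

The left side has mean $Q(u)\ge0$, and the right side has mean zero. Equality therefore holds almost surely.

With probability $q>0$, the supremum of $Z$ is approached only at $s=0$. On this event, equality in (A4) at a continuity point $u$ of $h$ forces $u\in\mathcal I$ and $\psi(u)=-\bar d$. Thus $\mathcal I=\mathbb R$ and $h(u)=\varepsilon u+\mathrm{const}$, and $d(u)$ has the law of $d_*$. Every subsequence has this same limit. ∎

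In the limit, $\mathbb EM$ grows at rate one. The maximum grows at rate $\varepsilon$ while $d=0$, and jumps by $(\lambda w-d)_+$ at each excitatory input. Therefore

$$1=\varepsilon q+\nu_+\,\mathbb E(\lambda w-d_*)_+,$$

which is Eq. (7).

The expected gain at inputs converges, because it is a continuous function of the deficit and inspections become dense. So does the remaining gain during drive. By Lemma 3, seeds of type $\tau$ thus occur at rate $\Omega\pi_\tau\varepsilon q+o(\Omega)$ per unit time.

This holds uniformly after an initial period of $o(K)$ units, which contains only $o(N)$ spikes. It proves the stated number of avalanches and shows that their seeds have type frequencies $\pi$.

### 5. The branching process

Consider the state at a seed after the initial period. An excitatory spike of neuron $i$ makes its targets fire independently, each with probability $O(1/K)$. The expected number of type $\tau$ is

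$$\mu_{i\tau}=\frac1K\sum_{j\in\tau,\ i\to j}a(A_j)\,(\lambda w_{ij}-d_j)_++o(1).$$

Divide the range of $w$ into short intervals, and let $w_0$ be a point of one of them. Apply (G2), with $F$ the indicator of that interval, to the bounded vector $\mathbf 1_{j\in\tau}\,a(A_j)(\lambda w_0-d_j)_+$. Together with Lemmas 3 and 4, this gives

$$\mu_{i\tau}=c_i\pi_\tau\,\mathbb E(\lambda w-d_*)_++o(1)=\frac{mc_i\pi_\tau}{\nu_+}+o(1)$$

for all excitatory $i$ outside a set $B_0$ of size $o(N)$.

Define $B_{k+1}$ by adding to $B_k$ every neuron with more than $\eta_NK$ targets in $B_k$, where $\eta_N\to0$ sufficiently slowly. In-degrees are $O(K)$, so each fixed $B_k$ has size $o(N)$. A spike from outside $B_{k+1}$ triggers a neuron of $B_k$ with probability $o(1)$.

Fix a record of duration $D$ and a seed outside $B_D$. By (G1), only $o(K)$ neurons are targets of two spikes in an avalanche of bounded size. Each fires with probability $O(1/K)$, so these shared targets can be neglected. So can the boundedly many neurons that have already fired. Inhibitory spikes trigger nothing.

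The Poisson approximation for independent rare events, applied step by step, now shows that the conditional probability of the record converges to its probability in the stated branching process.

Seeds in $B_D$ have total compensator at most $CH\max|B_D|=o(N)$, so they are negligible. Finally, the indicators that successive avalanches have the given record, minus their conditional probabilities, are bounded martingale differences. Their sum over at most $O(N)$ avalanches is $o(N)$. **This proves part (b).** ∎
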